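# Higher order degrees of affine plane curves: a sharp bound and a structure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C\subset\mathbb C^2$ be a reduced curve of degree $m$, with arbitrary behaviour at infinity. We prove that every finite higher order degree $\delta_n(C)$ is at most $(m-1)(m-2)$, unless $C$ consists of $m$ concurrent lines. This bound is sharp. We also prove that the sequence $(\delta_n(C))$ is non-increasing and takes at most one nonzero value for $n\ge1$, and we express that value in terms of classical Alexander invariants. The sequence can drop to zero at any prescribed level.

## 1. Introduction

Let $C=\{f=0\}\subset\mathbb C^2$ be a reduced curve of degree $m$ with $s$ irreducible components. Put $U=\mathbb C^2\setminus C$ and $G=\pi_1(U)$. Let $\psi=f_*:G\to\mathbb Z$ be the linking homomorphism, and let $K=\ker\psi$.

The rational derived series starts with $G_r^{(0)}=G$, and $G_r^{(n+1)}$ is the kernel of $G_r^{(n)}\to H_1(G_r^{(n)};\mathbb Q)$. The group $\Lambda_n=K/G_r^{(n+1)}$ is poly-torsion-free-abelian (PTFA), so $\mathbb Z\Lambda_n$ is an Ore domain. Following Cochran [Co] and Harvey [H1], Leidy and Maxim [LM] defined the *higher order degrees*
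$$\delta_n=\delta_n(C)=\operatorname{rank}_{\mathbb Z\Lambda_n}\big(G_r^{(n+1)}\big)^{\rm ab}\in\{0,1,\dots,\infty\}.$$
We write $b=b_1(K)$. When finite, $b$ is the degree of the one-variable Alexander polynomial. If $C$ is irreducible, then $\delta_0=b$.

### Previously known results

* Leidy and Maxim [LM] proved that $\delta_n\le m(m-2)$ for curves transversal to the line at infinity. For these curves there are also bounds in terms of the singularities [LM, FLM]. For irreducible curves, $\delta_n$ is finite, and $\delta_0=0$ forces all $\delta_n$ to vanish [LM].
* Elduque and Maxim [EM] extended the bound $m(m-2)$ to essential line arrangements. They also extended it to curves having only transversal points and simple tangencies at infinity, provided $m=2$ or one of these points is transversal. For reducible curves they identified $\delta_0$, when finite, with the degree of the multivariable Alexander polynomial.
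* Cogolludo-Agustín and Elduque [CE] proved finiteness, and characterized vanishing, of $\delta_n$ for transversal unions of two curves. They also showed that $\delta_0=\infty$ exactly when $C$ is of *affine pencil type*. This means that $s\ge2$ and, up to a scalar, $f=\prod_{i=1}^s(g-a_i)$ with every $g-a_i$ irreducible.

### New results

We make no assumption on the singularities of $C$ or on its position at infinity.

**Theorem A.** *If $C$ is not of affine pencil type, then all $\delta_n$ are finite. If $\delta_n$ is finite and $C$ is not a union of $m\ge3$ lines through a point of $\mathbb C^2$, then*
$$\delta_n(C)\le(m-1)(m-2).$$
*For every $m\geq 3$ and $n\ge0$, equality holds for the curve $y(x^{m-1}-y^{m-2})=0$.*

For $m\ge 3$ concurrent lines, $\delta_n=m(m-2)$ [EM].

**Theorem B.** *The sequence $(\delta_n)_{n\ge0}$ is non-increasing. More precisely:*

1. *If $C$ is reducible, there is $\ell\in\{1,2,\dots,\infty\}$ such that $\delta_n=\delta_0$ for $n<\ell$ and $\delta_n=0$ for $n\ge\ell$. If moreover $0<\delta_1<\infty$, then $\delta_0=\delta_1=b-1$.*
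2. *If $C$ is irreducible, then either there is $\ell\in\{1,2,\dots,\infty\}$ such that $\delta_n=\delta_0-1$ for $1\le n<\ell$ and $\delta_n=0$ for $n\ge\ell$, or the sequence is $(\delta_0,\delta_0-2,0,0,\dots)$.*

For knots and 3-manifolds, the known monotonicity goes in the opposite direction [Co, H2].

**Theorem C.**

1. *For every integer $c\ge1$ and every $\ell\in\{1,2,\dots,\infty\}$, there is a reducible curve with $\delta_n=c$ for $n<\ell$ and $\delta_n=0$ for $n\ge\ell$.*
2. *For every $\gamma\ge1$, there is an irreducible curve with sequence $(2\gamma,2\gamma-2,0,0,\dots)$.*

Thus Theorems B and C determine exactly which sequences of integers are the higher order degrees of a reducible curve. We do not determine which $\ell$ occur for irreducible curves or for curves of affine pencil type.

**Corollary D.** *Let $C$ be an essential arrangement of $m$ lines. For all $n\geq0$, we have $\delta_n=m(m-2)$ if the lines are concurrent, $\delta_n=m-2$ if $m-1$ of them are parallel, and $\delta_n=0$ otherwise.*

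*Proof.* The two special families are computed in [EM, §3]. In all other cases $\delta_0=0$ by [EM, §5], which rests on [Su, Theorem 9.15]. Apply Theorem B. ∎

The proofs rest on two steps. Nonvanishing of $\delta_1$ produces a map from a cyclic cover of $U$ onto a curve. A growth argument, Proposition 3, then computes every $\delta_n$ with $n\ge1$ from this one map.

## 2. Ranks over PTFA groups

For a PTFA group $\Lambda$, let $\mathcal D(\Lambda)$ be the skew field of fractions of $\mathbb Z\Lambda$. It is flat over $\mathbb Z\Lambda$. Subgroups of PTFA groups are PTFA. We use left modules.

For an epimorphism $A\to\Lambda$ with kernel $J$, put
$$\beta(A;\Lambda)=\operatorname{rank}_{\mathbb Z\Lambda}J^{\rm ab}=\dim H_1(A;\mathcal D(\Lambda)).$$
Thus $\delta_n=\beta(K;\Lambda_n)$ and $b=\beta(K;1)$. Put $\varepsilon(\Lambda)=\dim H_0(A;\mathcal D(\Lambda))$. This is $1$ if $\Lambda$ is trivial and $0$ otherwise.

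**Lemma 1.** *Let $A$ be finitely generated, and let $A\to\Lambda\to\Lambda'$ be epimorphisms onto PTFA groups. Then*
$$\beta(A;\Lambda)-\varepsilon(\Lambda)\le\beta(A;\Lambda')-\varepsilon(\Lambda')<\infty.$$

*Proof.* Take a presentation of $A$ with $k$ generators, and let $\mathsf F$ be its Fox matrix, which may have infinitely many rows. The chain complex of the presentation gives
$$\beta(A;\Lambda)-\varepsilon(\Lambda)=k-1-\operatorname{rank}_{\mathcal D(\Lambda)}\mathsf F, \tag{1}$$
and likewise for $\Lambda'$. Let $j=\operatorname{rank}_{\mathcal D(\Lambda')}\mathsf F$. Some $j\times j$ submatrix defines an injective endomorphism of $(\mathbb Z\Lambda')^j$.

As in [Co, H2], we use Strebel's theorem [St]: if $E$ is PTFA, a map of free $\mathbb ZE$-modules is injective whenever it becomes injective after applying $\mathbb Z\otimes_{\mathbb ZE}-$. Taking $E=\ker(\Lambda\to\Lambda')$, we see that the same submatrix is injective on $(\mathbb Z\Lambda)^j$. Hence $\operatorname{rank}_{\mathcal D(\Lambda)}\mathsf F\ge j$. ∎

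**Lemma 2.** *Let $S$ be a connected orientable surface of finite type. Let $A\to\pi_1(S)$ be an epimorphism whose kernel is generated by torsion elements. Then $\beta(A;\Lambda)=-\chi(S)$ for every nontrivial PTFA quotient $\Lambda$ of $A$.*

*Proof.* Torsion elements lie in $J=\ker(A\to\Lambda)$, and they generate a $\mathbb Z$-torsion subgroup of $J^{\rm ab}$. So we may assume $A=\pi_1(S)$. The $\Lambda$-cover of $S$ is connected and noncompact. Hence $H_0$ and $H_2$ of $S$ with coefficients in $\mathcal D(\Lambda)$ vanish, and $H_1$ has dimension $-\chi(S)$. ∎

The next proposition is in the spirit of the vanishing theorems for the first $L^2$-Betti number of a group with a finitely generated normal subgroup (see [Lü]). Here, however, the relevant normal subgroup $N_0$ of $K$ need not be finitely generated.

**Proposition 3.** *Let $G$ be any group and $\psi:G\to\mathbb Z$ a homomorphism with kernel $K$. Let $J\subset K$ be normal in $G$, with $G/J$ PTFA, and put $\Lambda=K/J$. Let $N$ be a finitely generated normal subgroup of $G$, and put $N_0=N\cap K$. Suppose that*
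$$b_1(K/JN_0)>\operatorname{rank}\psi(N).$$
*Then*
$$\beta(K;\Lambda)=\begin{cases}\beta(K/N_0;\Lambda)&\text{if }N_0\subset J,\\ 0&\text{otherwise.}\end{cases}$$

*Proof.* Put $\Gamma=G/J$ and $M=J^{\rm ab}$. Let $M_0\subset M$ be the image of $J\cap N$. It is a $\mathbb Z\Gamma$-submodule. We first show that *$M_0$ is a torsion $\mathbb Z\Lambda$-module.*

Let $E$ and $\Gamma_N$ be the images of $N_0$ and $N$ in $\Gamma$. Both are normal, and $E=\Gamma_N\cap\Lambda$. Write $\Gamma_N=E\langle z\rangle$, where $z=1$ if $\psi(N)=0$. Put
$$\mathcal D=\mathcal D(E),\qquad R=\mathcal D\otimes_{\mathbb ZE}\mathbb Z\Gamma_N,\qquad \widehat M=\mathcal D\otimes_{\mathbb ZE}M_0 .$$
The ring $R$ is either $\mathcal D$ or a skew Laurent polynomial ring $\mathcal D[z^{\pm1}]$, so it is Noetherian. Since $E$ is normal, $\Gamma$ acts on $\widehat M$ by $g(\xi\otimes x)=g\xi g^{-1}\otimes gx$. This action takes $\mathcal D$-subspaces to $\mathcal D$-subspaces of the same dimension.

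If $N$ has $k$ generators, then $(J\cap N)^{\rm ab}$ is the first homology of the $\Gamma_N$-cover of a complex with $k$ one-cells. So $M_0$ is a subquotient of $(\mathbb Z\Gamma_N)^k$. Hence $\widehat M$ is a subquotient of $R^k$, and is finitely generated over $R$.

Fix $x\in M_0$. Choose a finite-dimensional $\mathcal D$-subspace $W\subset\widehat M$ that contains $1\otimes x$ and generates $\widehat M$ over $R$.

Suppose first that $\psi(N)\ne0$. Put $W_t=\sum_{|i|\le t}z^iW$. These subspaces exhaust $\widehat M$, and $\dim W_t\le(2t+1)\dim W$. By hypothesis there are $a_1,a_2\in\Lambda$ with independent images in $H_1(\Lambda/E;\mathbb Q)$. Choose $c$ such that $a_1W$ and $a_2W$ lie in $W_c$.

For $g\in\Gamma$, the elements $gz^ig^{-1}$ and $z^i$ of $\Gamma_N$ have the same image under $\psi$. Thus $gz^ig^{-1}\in Ez^i$, and so $gz^iW=z^igW$. It follows that $a_1W_t$ and $a_2W_t$ lie in $W_{t+c}$. Consequently the $(t+1)^2$ elements
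$$1\otimes a_1^ia_2^jx\qquad(0\le i,j\le t)$$
lie in $W_{2ct}$, which has dimension at most $(4ct+1)\dim W$. For large $t$ they are linearly dependent over $\mathcal D$.

Clear denominators, and recall that the kernel of $M_0\to\widehat M$ is $\mathbb ZE$-torsion. We obtain $\lambda_{ij}\in\mathbb ZE$, not all zero, such that
$$\Big(\sum\lambda_{ij}a_1^ia_2^j\Big)x=0\quad\text{in }M_0 .$$
The $a_1^ia_2^j$ lie in distinct cosets of $E$, so the element in parentheses is nonzero in $\mathbb Z\Lambda$.

If $\psi(N)=0$, then $\widehat M=W$ is finite-dimensional. The same conclusion follows using the powers of a single $a_1\in\Lambda$ with nonzero image in $H_1(\Lambda/E;\mathbb Q)$. So $M_0$ is torsion in both cases, and $\beta(K;\Lambda)$ is the rank of $M/M_0$.

If $N_0\subset J$, then $J\cap N=N_0$ and $M/M_0=(J/N_0)^{\rm ab}$. This module has rank $\beta(K/N_0;\Lambda)$. Otherwise choose $g\in N_0\setminus J$. Since $[g,J]\subset J\cap N$, the nonzero element $g-1\in\mathbb Z\Lambda$ annihilates $M/M_0$. ∎

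## 3. Pencils

Let $X$ be a smooth connected quasi-projective surface. A *pencil* on $X$ is a surjective morphism $p:X\to\Sigma$ onto a smooth curve, with connected generic fibre $\Phi$. Give each $c\in\Sigma$ the orbifold order $m_c$ equal to the greatest common divisor of the multiplicities of the divisor $p^*c$. Then $\chi^{\rm orb}(\Sigma)=\chi(\Sigma)-\sum_c(1-1/m_c)$. We use three standard facts.

**(P1)** The image $N$ of $\pi_1(\Phi)$ in $\pi_1(X)$ is a finitely generated normal subgroup, and $\pi_1(X)/N=\pi_1^{\rm orb}(\Sigma)$ [No, CKO].

**(P2)** A subgroup $A$ of finite index $d$ in $\pi_1^{\rm orb}(\Sigma)$ corresponds to an orbifold cover of degree $d$. Let $S\to\Sigma$ be the underlying branched cover of surfaces. The kernel of $A\to\pi_1(S)$ is generated by torsion elements, and $-\chi(S)\le-d\,\chi^{\rm orb}(\Sigma)$.

**(P3)** (Arapura [Ar]; see also [ACM].) Every positive-dimensional irreducible component of the closed subset
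$$\mathcal V(X)=\{\rho\in\operatorname{Hom}(\pi_1X,\mathbb C^*):H^1(X;\mathbb C_\rho)\ne0\}$$
has the form $\rho_0\cdot p^*\operatorname{Hom}(\pi_1\Sigma,\mathbb C^*)$ for some pencil $p:X\to\Sigma$.

Call a polynomial *primitive* if its generic fibre is connected. A primitive polynomial $g$ has no multiple fibre, because an identity $g-a=h^k$ with $k\ge2$ would disconnect the generic fibre. Every nonconstant polynomial is of the form $P\circ g$, with $g$ primitive and $P\in\mathbb C[t]$.

**Proposition 4.** *If $f$ is not primitive, then $C$ is reducible and $(\delta_n)$ is a non-increasing sequence with values in $\{0,\infty\}$. If some $\delta_n$ is infinite, then $C$ is of affine pencil type.*

*Proof.* Write $f=P\circ g$, with $g$ primitive and $k=\deg P\ge2$. As $f$ is reduced, $P$ has $k$ distinct roots $a_i$. By (P1) for $g:U\to\mathbb C\setminus\{a_1,\dots,a_k\}$, the group $G/N$ is free of rank $k$.

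Here $N\subset K$. The group $K/N$ is free of infinite rank, so $\beta(K/N;\Lambda)=\infty$ for each of its PTFA quotients. Also $K/G_r^{(n+1)}N$ surjects onto $\mathbb Z^{k-1}$. By Proposition 3, $\delta_n=\infty$ if $N\subset G_r^{(n+1)}$, and $\delta_n=0$ otherwise.

In the first case $s=b_1(G)=b_1(G/N)=k$, so each $g-a_i$ is irreducible. ∎

Now let $f$ be primitive, with generic fibre $F$. By (P1) for $f:U\to\mathbb C^*$, the map $\pi_1(F)\to K$ is onto (compare [DN]). So $K$ is finitely generated, and Lemma 1 gives the following.

**Corollary 5.** *If $f$ is primitive, then $\infty>b\ge\delta_0\ge\delta_1\ge\cdots$. If also $s\ge2$, then $\delta_0\le b-1$.*

## 4. The structure theorem

In view of Proposition 4, we assume in this section that $f$ is primitive. For $e\ge1$, let $U_e\to U$ be the cyclic cover with fundamental group $G_e=\psi^{-1}(e\mathbb Z)$. Let $H=H_1(G_e)/\text{torsion}$, and let $\bar H$ be the image of $K$ in $H$. Then $H\cong\bar H\oplus\mathbb Z$.

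The use of (P3) to constrain Alexander invariants, as in the next proof, goes back to [DPS].

**Proposition 6.** *Suppose that $\bar H\ne0$ and $\beta(K;\bar H)>0$. Then there is a pencil $p:U_e\to\Sigma$ with the following properties, where $N\subset G_e$ is as in (P1) and $N_0=N\cap K$.*

1. *$b_1(\Sigma)=b_1(U_e)-1$, and $N_0$ maps trivially to $H$.*
2. *The index $d=[e\mathbb Z:\psi(N)]$ is finite, and $K/N_0$ is a subgroup of index $d$ in $\pi_1^{\rm orb}(\Sigma)$. The corresponding surface $S$ has $\chi(S)<0$.*
3. *For every $n\ge1$, we have $\delta_n=-\chi(S)$ if $N_0\subset G_r^{(n+1)}$, and $\delta_n=0$ otherwise.*
4. *If $\delta_1>0$, then $b=b_1(S)$.*
5. *If $e=1$, and either $s\ge3$ or $\delta_1>0$, then $\delta_0=-\chi(S)$.*

*Proof.* Let $\rho$ be a character of $H$ that is nontrivial on $\bar H$. The inflation–restriction sequence gives
$$H^1(G_e;\mathbb C_\rho)=H^1(K;\mathbb C_\rho)^{G_e/K}.$$
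The vector space $H^1(K;\mathbb C_\rho)$ is finite-dimensional and depends only on $\rho|_{\bar H}$. The rank of a Fox matrix cannot increase upon evaluation at $\rho$. By formula (1), this space therefore has dimension at least $\beta(K;\bar H)>0$.

Varying $\rho$ with $\rho|_{\bar H}$ fixed multiplies the action of a generator of $G_e/K$ by an arbitrary nonzero scalar. So the restriction map
$$\mathcal V(U_e)\cap\operatorname{Hom}(H,\mathbb C^*)\longrightarrow\operatorname{Hom}(\bar H,\mathbb C^*)$$
has a finite nonempty fibre over every nontrivial character. Hence some irreducible component $Z$ of $\mathcal V(U_e)$, contained in $\operatorname{Hom}(H,\mathbb C^*)$, dominates the target and has dimension $\operatorname{rank}\bar H>0$. By (P3),
$$Z=\rho_0\cdot p^*\operatorname{Hom}(\pi_1\Sigma,\mathbb C^*)$$
for a pencil $p:U_e\to\Sigma$. Put $Q=G_e/N=\pi_1^{\rm orb}(\Sigma)$.

*Part 1.* We have $b_1(\Sigma)=\dim Z=\operatorname{rank}\bar H=b_1(U_e)-1$. Dominance means that $p_*:\bar H\to H_1(\Sigma)$ is injective. Since $p_*$ kills $N$, the group $N_0$ maps trivially to $\bar H$.

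*Part 2.* Since $b_1(Q)=b_1(\Sigma)<b_1(G_e)$, the image of $N$ in $H$ is nonzero. Thus $N\neq N_0$, that is, $\psi(N)\ne0$. So $K/N_0\cong KN/N$ has finite index $d$ in $Q$.

For $\rho=\rho_0\cdot p^*\eta\in Z$, consider the exact sequence
$$0\to H^1(Q;\mathbb C_\rho^N)\to H^1(G_e;\mathbb C_\rho)\to\big(H^1(N;\mathbb C_{\rho_0})\otimes\eta\big)^Q .$$
The $Q$-module $H^1(N;\mathbb C_{\rho_0})$ is finite-dimensional, so the last term vanishes for all but finitely many $\eta$. A general $\rho\in Z$ is therefore trivial on $N$ and satisfies $H^1(Q;\mathbb C_\rho)\ne0$. It is also nontrivial on $K$.

Restriction to a subgroup of finite index is injective, so $H^1(K/N_0;\mathbb C_\rho)\ne0$. On $K/N_0$, the character $\rho$ factors through the torsion-free group $\bar H$. By (P2) it descends to $\pi_1(S)$, and
$$H^1(\pi_1S;\mathbb C_\rho)=H^1(K/N_0;\mathbb C_\rho)\ne0.$$
As $\rho$ is nontrivial, $\pi_1(S)$ is not abelian. Hence $\chi(S)<0$ and $b_1(S)\ge2$.

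*Part 3.* Let $J=G_r^{(n+1)}$ with $n\ge1$. Since $G_r^{(1)}\subset K$, the group $G_r^{(2)}$, and hence $J$, maps trivially to $H_1(K;\mathbb Q)$. Therefore
$$b_1(K/JN_0)=b_1(K/N_0)=b_1(S)\ge2 .$$
Apply Proposition 3 to $G_e$, and then Lemma 2 to $K/N_0$.

*Part 4.* If $\delta_1>0$, then $N_0\subset G_r^{(2)}$ by part 3. So $b_1(K)=b_1(K/N_0)=b_1(S)$.

*Part 5.* Here $\bar H=\Lambda_0\cong\mathbb Z^{s-1}$, and $N_0\subset G_r^{(1)}$ by part 1. By Lemma 2, it suffices to show that $\delta_0=\beta(K/N_0;\Lambda_0)$. If $s\ge3$, this is Proposition 3. If $\delta_1>0$, it holds because $N_0\subset G_r^{(2)}$ has $\mathbb Z$-torsion image in $(G_r^{(1)})^{\rm ab}$. ∎

### Proof of Theorem B

If $\delta_1=0$, the theorem holds with $\ell=1$, by Corollary 5. Assume $\delta_1>0$.

**Reducible curves.** Take $e=1$. Then $\bar H=\Lambda_0\ne0$ and $\beta(K;\bar H)=\delta_0\ge\delta_1>0$, so Proposition 6 applies. Parts 3 and 5 show that the sequence equals $\delta_0=-\chi(S)$ up to some level and vanishes afterwards.

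Since $U$ is rational, $\Sigma$ has genus zero. As $b_1(\Sigma)=s-1>0$, neither $\Sigma$ nor $S$ is compact. Hence $-\chi(S)=b_1(S)-1=b-1$ by part 4.

**Irreducible curves.** Now $K=G_r^{(1)}$ and $b=\delta_0>0$. The surjection $H_1(F;\mathbb Q)\to H_1(K;\mathbb Q)$ intertwines the monodromy of $f$ around $0$ with the action $t$ of a generator of $G/K$. By the monodromy theorem, the eigenvalues of $t$ are roots of unity. Choose $e$ such that $t^e$ has eigenvalue $1$. Then
$$\operatorname{rank}\bar H=\dim\operatorname{coker}(t^e-1)>0.$$
Since $\bar H$ is a nontrivial quotient of $\Lambda_1=H_1(K)/\text{torsion}$, Lemma 1 gives $\beta(K;\bar H)\ge\delta_1>0$. So Proposition 6 applies, and $b_1(S)=\delta_0$.

If $S$ is not compact, then $-\chi(S)=\delta_0-1$, and part 3 gives the first alternative. If $S$ is compact, then $\delta_1=\delta_0-2$. It remains to prove that $\delta_2=0$ in this case. The curve $\Sigma$ is then compact of positive genus, so $b_1(U_e)=b_1(\Sigma)+1\ge3$.

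We claim that $p^*:H^2(\Sigma;\mathbb Q)\to H^2(U_e;\mathbb Q)$ is zero. Let $\tau$ be a deck transformation of $U_e\to U$. The subspaces $p^*H^1(\Sigma;\mathbb Q)$ and $(p\tau)^*H^1(\Sigma;\mathbb Q)$ are hyperplanes in a space of dimension at least $3$, so they share a nonzero class. This class vanishes on a general fibre $\Phi$ of $p$. A nonconstant morphism of smooth connected curves is injective on $H^1(-;\mathbb Q)$, so $p\tau$ is constant on $\Phi$.

Thus, for general $\Phi$, each $\tau(\Phi)$ is again a smooth fibre of $p$. The divisor $\sum_\tau\tau(\Phi)$ therefore has class $e\,p^*[\mathrm{pt}]$. It is also the pullback of a divisor on $U$, and every divisor on $U$ is principal. This proves the claim.

Choose $u,v\in H^1(\Sigma;\mathbb Q)$ with $u\cup v\ne0$, and pull them back to homomorphisms $K\to\mathbb Q$. Since $H^2(G_e;\mathbb Q)$ injects into $H^2(U_e;\mathbb Q)$, the claim gives $u\cup v=0$ in $H^2(K;\mathbb Q)$. Equivalently, there is a homomorphism
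$$\theta=\begin{pmatrix}1&u&w\\0&1&v\\0&0&1\end{pmatrix}$$
from $K$ to the rational Heisenberg group. That group is an extension of $\mathbb Q^2$ by $\mathbb Q$, so $\theta$ kills $K_r^{(2)}=G_r^{(3)}$.

Suppose $\delta_2>0$. Then $N_0\subset G_r^{(3)}$, so $\theta$ factors through $K/N_0$. Its target is torsion-free, so it factors through $\pi_1(S)$. Hence $u\cup v$ pulls back to zero in $H^2(S;\mathbb Q)$. This is impossible, because $S\to\Sigma$ has nonzero degree. So $\delta_2=0$, and the later degrees vanish by Corollary 5. ∎

## 5. The sharp bound

Let $\bar C$ and $\bar F$ be the closures of $C$ and of the generic fibre $F$ in $\mathbb P^2$. Let $L_\infty$ be the line at infinity, and let $\mu(\bar F)$ be the sum of the Milnor numbers of $\bar F$. The next proof uses the usual splitting of $H_1(F)$ into groups of vanishing cycles (see [Br]).

**Lemma 7.** *If $f$ is primitive, then $-\chi(F)\le m(m-2)$ and*
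$$b\le(m-1)(m-2)+s-1-\mu(\bar F).$$

*Proof.* We have $\chi(\bar F)=3m-m^2+\mu(\bar F)$, and $\bar F$ has at most $m$ points at infinity. This gives the first inequality.

The map $f$ is a locally trivial fibration outside a finite set $B\ni0$. Choose closed topological discs $B_0,B_1\subset\mathbb C$ meeting in a single boundary point $c$, with $0$ in the interior of $B_0$ and $B\setminus\{0\}$ in the interior of $B_1$. Put $F=f^{-1}(c)$ and $Y_i=f^{-1}(B_i)$. Then
$$\mathbb C^2\simeq Y_0\cup_FY_1,\qquad U\simeq(Y_0\setminus C)\cup_FY_1 .$$
As $Y_0\setminus C$ fibres over a punctured disc, $\chi(U)=\chi(Y_1,F)$. With rational coefficients, excision gives
$$H_j(Y_0,F)\oplus H_j(Y_1,F)\cong H_j(\mathbb C^2,F)\cong\widetilde H_{j-1}(F).$$
So $H_j(Y_1,F)=0$ for $j\ne2$, while $H_2(Y_1,F)$ has dimension $\chi(U)$ and injects into $H_1(F)$. Therefore
$$b_1(Y_1)=b_1(F)-\chi(U)=\chi(C)-\chi(F)=\chi(\bar C)-\chi(\bar F).$$
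The last equality holds because $\bar C$ and $\bar F$ have the same points at infinity.

The image of $\pi_1(Y_1)$ in $G$ lies in $K$ and contains the image of $\pi_1(F)$, so it equals $K$. Thus $b\le b_1(Y_1)$. Finally, $\bar C$ is connected and has $s$ irreducible components, so $\chi(\bar C)\le s+1$. ∎

### Proof of Theorem A

Finiteness follows from Proposition 4 and Corollary 5. By the same results, it suffices to prove the bound for $\delta_0$, assuming that $f$ is primitive and $\delta_0>0$.

If $s=1$, then $\delta_0=b\le(m-1)(m-2)$ by Lemma 7. If $s\ge2$, Corollary 5 and Lemma 7 give
$$\delta_0\le(m-1)(m-2)+s-2-\mu(\bar F). \tag{2}$$
This settles the case $s=2$.

Let $s\ge3$. Proposition 6 with $e=1$ gives a pencil $p:U\to\Sigma$ with $\delta_0=-\chi(S)$. The curve $\Sigma$ has genus zero and $b_1(\Sigma)=s-1$, so it is $\mathbb P^1$ minus $s$ points.

The map $p$ is given by a linear pencil of plane curves of some degree $\kappa$, without fixed components. This linear pencil has no base point in $U$, since $p$ is a morphism there. Hence its $s$ members over $\mathbb P^1\setminus\Sigma$ are supported on $\bar C\cup L_\infty$.

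*Case 1: some base point $P$ lies on $L_\infty$.* Distinct members have no common component, and at most one member contains $L_\infty$. So at least $s-1$ components of $\bar C$ pass through $P$.

Let $f^h(x,y,z)$ be the homogenization of $f$. The curve $\bar F$ has equation $f^h-cz^m=0$, and $m\geq s$. So $\bar F$ also has multiplicity at least $s-1$ at $P$. Therefore $\mu(\bar F)\ge(s-2)^2\ge s-2$, and (2) gives the bound.

*Case 2: no base point lies on $L_\infty$.* Then no member contains $L_\infty$. If $\kappa=1$, the $s$ members above are lines through a point of $\mathbb C^2$, and they are all the components of $C$. This is the excluded case, so $\kappa\ge2$.

A general member meets $L_\infty$ transversally, away from $\bar C$. A small loop in this member around such a point lies in $N$ and has linking number $\pm m$. So $d$ divides $m$, and (P2) gives
$$0<\delta_0=-\chi(S)\le-d\,\chi^{\rm orb}(\Sigma)\le-m\,\chi^{\rm orb}(\Sigma).$$

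A general member meets $\bar F$ only in $F\subset U$. By Bézout's theorem, $p|_F:F\to\Sigma$ has degree $m\kappa$. Its ramification indices over $c\in\Sigma$ are divisible by $m_c$, so the fibre over $c$ has at most $m\kappa/m_c$ points. Counting Euler characteristics gives $\chi(F)\le m\kappa\,\chi^{\rm orb}(\Sigma)$. Hence
$$\delta_0\le\frac{-\chi(F)}{\kappa}\le\frac{m(m-2)}2\le(m-1)(m-2).$$

*Sharpness.* For $m\geq3$, the polynomial $f=y(x^{m-1}-y^{m-2})$ is reduced of degree $m$. It is weighted homogeneous, with weights $(m-2,m-1)$ and weighted degree $(m-1)^2$. So $f:U\to\mathbb C^*$ is a fibre bundle, and $K=\pi_1(F)$ is free of rank equal to the Milnor number
$$\Big(\frac{(m-1)^2}{m-2}-1\Big)(m-2)=m^2-3m+3.$$
The curve is reducible, so $\Lambda_n\ne1$ for all $n$. Lemma 2 gives $\delta_n=m^2-3m+2$. ∎

## 6. Proof of Theorem C

By the Zariski–Lefschetz theorem [Di], a generic affine plane section of a reduced affine hypersurface is a reduced plane curve with the same pair $(G,\psi)$. So it suffices to construct hypersurfaces.

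**Lemma 8.** *For every $\ell\ge1$ there is a finite solvable permutation group $A_\ell$ of derived length $\ell$, generated by two elements, all of whose nontrivial normal subgroups are transitive.*

*Proof.* We construct $A_\ell$ with a unique minimal normal subgroup, which is transitive. Start with $A_1=\mathbb Z/2$ acting on two points.

Given $A=A_\ell$, choose a prime $q\nmid|A|$. By Maschke's theorem, the minimal normal subgroup acts nontrivially on some irreducible $\mathbb F_qA$-module $V$. This module is then faithful. Let $A_{\ell+1}=V\rtimes A$ act on $V$ by affine maps. The subgroup $V$ is transitive, minimal normal and self-centralizing, so it is the unique minimal normal subgroup.

For every nontrivial normal subgroup $B$ of $A$ we have $[B,V]=V$. Hence $A_{\ell+1}^{(j)}=V\rtimes A^{(j)}$ for $j\le\ell$, and the derived length is $\ell+1$.

A generating pair of $A$ has $|V|^2$ lifts to $A_{\ell+1}$. Each lift generates either the whole group or a complement to $V$. By the Schur–Zassenhaus theorem there are at most $|V|$ complements, and each contains exactly one lift. So some lift generates. ∎

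### Part 1

Put $k=c+1\ge2$. For $\ell=\infty$, take $y\prod_{i=1}^k(x-i)=0$. Then $K$ is free of rank $k$, and Lemma 2 gives $\delta_n=c$ for all $n$.

Let $\ell$ be finite, and let $A=A_\ell$ act on $r\geq2$ points. Put $B=\mathbb C\setminus\{1,\dots,k\}$ and $\Pi=\pi_1(B)$. An epimorphism $\Pi\to A$ defines a connected $r$-sheeted algebraic cover $B'\to B$. The integral closure $\mathcal O$ of $\mathbb C[x]$ in $\mathbb C(B')$ is a free $\mathbb C[x]$-module. Choose a basis $\omega_1,\dots,\omega_r$ and form the norm
$$\nu(x,y_1,\dots,y_r)=\operatorname{Nm}(y_1\omega_1+\dots+y_r\omega_r).$$

For $x\in B$, this is a product of $r$ independent linear forms in $y$, indexed by the points of $B'$ over $x$. No polynomial $x-a$ divides $\nu$, since $\operatorname{Nm}(1)=1$. Hence $\nu\prod_{i=1}^k(x-i)$ is reduced.

The complement of its zero set is a bundle over $B$ with fibre $(\mathbb C^*)^r$. The monodromy permutes the coordinates through $A$, and $1\in\mathcal O$ gives a section. Thus
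$$G=\mathbb Z^r\rtimes\Pi,$$
and $\psi$ restricts to the sum of the coordinates on $N=\mathbb Z^r$. So $N_0$ is the sum-zero sublattice, and $K/N_0\cong\Pi$. The curve is reducible, because $b_1(G)=k+1$.

Since $A$ is transitive, $G_r^{(1)}=N_0\rtimes\Pi^{(1)}$. For each $j$, the abelianization of $N_0\rtimes\Pi^{(j)}$ is
$$(N_0)_{A^{(j)}}\oplus(\Pi^{(j)})^{\rm ab}.$$
The second summand is free abelian. For $j<\ell$, the group $A^{(j)}$ is transitive, so the group of coinvariants $(N_0)_{A^{(j)}}$ is finite. For $j=\ell$, it equals $N_0$. By induction,
$$G_r^{(j)}=N_0\rtimes\Pi^{(j)}\quad(1\le j\le\ell),\qquad G_r^{(\ell+1)}\cap N_0=0.$$
So $N_0\subset G_r^{(n+1)}$ exactly when $n<\ell$.

We have $b_1(K/G_r^{(n+1)}N_0)=k\ge2$ for all $n$. Proposition 3 and Lemma 2 now give $\delta_n=k-1=c$ for $n<\ell$, and $\delta_n=0$ for $n\ge\ell$.

### Part 2

We use a quasi-toric relation, in the terminology of [CL]. Put $q=2\gamma+1$. On $\mathbb C^4$, with coordinates $(u,v,w,z)$, define
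$$g=u^q+z^{2q}v,\qquad h=-u^2+z^{2q}w,\qquad f=\frac{g^2+h^q}{z^{2q}} .$$
Then $f$ is a polynomial, and $f|_{z=0}=2u^qv+qu^{2q-2}w$ is not identically zero. On $\{z\ne0\}$ the functions $(u,g,h,z)$ are coordinates. Hence $f$ is irreducible, and
$$\pi_1(\{zf\ne0\})=T\times\mathbb Z,$$
where $T=\pi_1(\mathbb C^2\setminus\{g^2+h^q=0\})$ is the group of the $(2,q)$ torus knot.

The group $G=\pi_1(\{f\ne0\})$ is obtained by killing a meridian of the irreducible divisor $\{z=0,\ f\neq0\}$. Along such a meridian, $(g,h)$ stays near the smooth point $(u^q,-u^2)$ of the cuspidal curve, and $g^2+h^q=z^{2q}f$ winds $2q$ times around $0$. So its class is $(\mu^{2q},1)$, where $\mu$ is a meridian of the knot. Thus $G$ is obtained from $T$ by making $\mu^{2q}$ central.

Recall that $T=T'\rtimes\langle\mu\rangle$, where $T'$ is free on $x_1,y_1,\dots,x_\gamma,y_\gamma$. The longitude $\lambda=\prod[x_i,y_i]$ commutes with $\mu$, and with suitable orientations $\mu^{2q}\lambda$ is central in $T$. So $G$ is also obtained from $T$ by making $\lambda$ central, and
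$$K=\Big\langle x_1,y_1,\dots,x_\gamma,y_\gamma\ \Big|\ \lambda=\prod[x_i,y_i]\text{ is central}\Big\rangle .$$
Hence $\delta_0=b_1(K)=2\gamma$.

For $n\ge1$, apply Proposition 3 with $N=N_0=\langle\lambda\rangle$. The quotient $K/N$ is the closed surface group of genus $\gamma$. We have $\lambda\in K_r^{(1)}=G_r^{(2)}$, so $\delta_1=2\gamma-2$ by Lemma 2.

Finally, send $x_1,y_1$ to the standard generators of the integral Heisenberg group, and send the other generators to $1$. This homomorphism kills $K_r^{(2)}=G_r^{(3)}$ but not $\lambda$. So $\delta_n=0$ for $n\ge2$. ∎
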